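\documentclass[11pt,reqno]{amsart}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\coker}{\operatorname{coker}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[The end-periodic de Rham index]
{A Mayer--Vietoris proof of the index formula for the end-periodic de Rham complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mrowka, Ruberman and Saveliev determined when the exponentially weighted de Rham
complex of a manifold with a periodic end is Fredholm, and how its index depends
on the weight. We derive both results from one Mayer--Vietoris sequence. It
reduces the problem to finite matrices whose entries are linear in the unilateral
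shift and whose determinants are the Alexander polynomials of the end.
\end{abstract}
\maketitle

\section{Introduction}

On a compact Riemannian manifold, with or without boundary, the $L^2$ forms with
$L^2$ differential compute the ordinary cohomology. They therefore make up a
Fredholm complex: the differentials have closed range and the cohomology is
finite dimensional. The index of this complex, that is, the Euler characteristic
of its cohomology, is the Euler characteristic of the manifold.

Mrowka, Ruberman and Saveliev \cite{mrs}, building on Taubes \cite{taubes} and
Miller \cite{miller}, found the counterpart of these facts for manifolds with a
periodic end. The purpose of this note is to deduce their theorems directly from
the compact case.

Let $\tilde X\to X$ be an infinite cyclic cover of a closed Riemannian
$n$-manifold, $\tau$ a generator of the covering group, and
$f:\tilde X\to\R$ a smooth function with $f\circ\tau=f+1$ for which $0$ is a
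regular value. A Riemannian manifold $M$ has a periodic end modeled on $\tilde X$
if it is the union of $f^{-1}[0,\infty)$, with the lifted metric, and a compact
manifold with boundary $Y=f^{-1}(0)$. Extend $f$ smoothly to $M$, making it
negative on the interior of the compact part. For $\delta\in\R$, let
$\Omega^*_\delta(M)$ be the complex of Hilbert spaces consisting of the complex
valued forms $\omega$ with
\[
\int_M\big(|\omega|^2+|d\omega|^2\big)\,e^{2\delta f}\,dx\;<\;\infty,
\]
where $d\omega$ is taken in the sense of distributions. Cutting off and
mollifying shows that this is the completion of the smooth compactly supported
forms. Homology and cohomology will have complex coefficients. When
$H_k(\tilde X)$ is finite dimensional, we write $A_k$ for the characteristic
polynomial of the covering translation
$\tau^{-1}_*:H_k(\tilde X)\to H_k(\tilde X)$.

\begin{theorem}[{\cite[Theorem 1.1]{mrs}}]\label{T:one}
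Suppose that $M$ has a periodic end modeled on $\tilde X$ and that
$\dim H_*(M)<\infty$. Then $\dim H_*(\tilde X)<\infty$, and $\Omega^*_\delta(M)$
fails to be Fredholm precisely when $\delta=\ln|\lambda|$ for a root $\lambda$ of
one of the polynomials $A_k$.
\end{theorem}

This is proved in Section \ref{S:fred}. For the remaining weights, the index
$\ind_\delta(M)$ of $\Omega^*_\delta(M)$ is computed in Section \ref{S:index}.
Roots are always counted with multiplicity.

\begin{theorem}[{\cite[Theorem 1.2]{mrs}}]\label{T:two}
Under the same hypotheses, whenever $\Omega^*_\delta(M)$ is Fredholm,
\begin{equation}\label{E:index}
\ind_\delta(M)\;=\;\chi(M)\;+\;\sum_{k=0}^{n-1}\,(-1)^{k+1}\,
\#\{\lambda \mid A_k(\lambda)=0,\ |\lambda|<e^\delta\}.
\end{equation}
In particular, the index is piecewise constant, and as $\delta$ increases through
$\ln|\lambda|$, a root $\lambda$ of $A_k$ of multiplicity $m$ adds $(-1)^{k+1}m$
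to it.
\end{theorem}

Two conventions here differ from the introduction of \cite{mrs}. First, the
measure is written there as $e^{\delta f}dx$. It is $e^{2\delta f}dx$, the
normalization of \cite{miller} and of the sequence spaces in
\cite[Section 3.2]{mrs}, that places the exceptional weights at $\ln|\lambda|$.
Second, the theorems are stated there for $\tau_*$, whereas it is $\tau_*^{-1}$
that gives the stated signs in every dimension, with no orientability assumption.
In Section \ref{S:discuss} we prove the version for $\tau_*$ as well: for
oriented $X$, Theorem \ref{T:one} is unchanged and the sign $(-1)^{k+1}$ acquires
a factor $(-1)^{n+1}$. That section also recovers Miller's results on
$\ind_\delta(M)$ and works out two examples.

The proof in \cite{mrs} obtains the Fredholm property from Taubes'
Fourier--Laplace theory and the twisted cohomology of $X$. For the jumps, it uses
excision for the index to pass to a doubly weighted complex on $\tilde X$, and
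then Miller's weighted de Rham theorem to pass to cellular cochains. The additive
constant in the index is taken from \cite{miller}. Ma \cite{ma} later extended
the jump formula to first order elliptic complexes, again by way of excision and
the Fourier--Laplace transform. We use none of these tools. We cut the end into
its periods and take cohomology on each period \emph{before} reassembling them.
What is left in degree $k$ is a finite matrix $a-zb$, where $z$ is the shift, and
both theorems, including the constant, can be read off from its determinant.

The ingredients have a long history. Presenting the homology of a cyclic cover by
a matrix $a-zb$ is the Seifert matrix method of knot theory; see Levine
\cite{levine}, and Burghelea and Haller \cite{bh} for general circle valued maps.
Weighted shifts enter the present problem in \cite{miller}, through the mapping
telescopes of Hughes and Ranicki. The idea of diagonalizing a polynomial matrix
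so as to reduce to the operators $z-\lambda$ is taken from
\cite[Section 3.2]{mrs}, where it is applied to cellular boundary maps. For the
unilateral shift it gives the polynomial case of the index theorem of Gohberg and
Krein \cite{gk}. For cyclic covers of mapping tori, the role of the eigenvalues
of modulus one in the unweighted problem was found by Lott \cite{lott}. Our
contribution is the observation that the Seifert matrix method applies directly
to the weighted forms on $M$, and that it then replaces all of the end-periodic
analysis.

\section{The Fredholm criterion}\label{S:fred}

We first reduce the cohomology of $\Omega^*_\delta(M)$ to a family of polynomial
matrices, and then identify their determinants.

\subsection{Compact pieces}
Let $U$ be the interior of a compact Riemannian manifold $\bar U$ with smooth
boundary. Write $\Omega^*(U)$ for the smooth forms on $U$, and
$\Omega^*_{(2)}(U)$ for the Hilbert space of $L^2$ forms with $L^2$ differential,
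with no boundary condition. The classical result quoted in the introduction reads
as follows; see \cite{cheeger} or \cite[Section 4]{bl}.

\medskip\noindent
\textbf{De Rham theorem.}
\emph{The inclusions of the complex of smooth forms on $\bar U$ into
$\Omega^*(U)$ and into $\Omega^*_{(2)}(U)$ induce isomorphisms in cohomology.}
\medskip

Thus both complexes compute the finite dimensional space $H^*(U)$, compatibly
with restriction maps. Recall also that, by the open mapping theorem, a bounded
operator between Hilbert spaces with finite dimensional cokernel has closed
range. A complex of Hilbert spaces and bounded operators is therefore Fredholm as
soon as its cohomology is finite dimensional.

Given a Hilbert space $V$, let $\ell^2_\delta(V)$ be the Hilbert space of formal
power series $\sum_{j\ge0}v_jz^j$ with $v_j\in V$ and
$\sum e^{2\delta j}\|v_j\|^2<\infty$. Put $\ell^2_\delta=\ell^2_\delta(\C)$.

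\begin{lemma}\label{L:series}
Taking the cohomology class of each coefficient identifies the cohomology of
$\ell^2_\delta(\Omega^*_{(2)}(U))$ with $H^*(U)\otimes\ell^2_\delta$.
\end{lemma}

\begin{proof}
The differential of $\Omega^*_{(2)}(U)$ has closed range. Hence the projection
from closed forms to $H^*(U)$ is bounded, and our map is well defined. It is
onto, as one sees by fixing representatives for a basis of $H^*(U)$. Closed range
also gives a constant $C$ such that every exact form $\omega$ has a primitive of
norm at most $C\|\omega\|$. Choosing such a primitive for each coefficient proves
injectivity.
\end{proof}

\subsection{The Mayer--Vietoris sequence}
Choose $0<\epsilon<1$ so that $[0,\epsilon]$ consists of regular values of $f$,
and consider the open subsets
\[
Z=\{f<\epsilon\},\qquad W=\{0<f<1+\epsilon\},\qquad N=\{0<f<\epsilon\}
\]
of $M$. Each is the interior of a compact manifold with smooth boundary, and $N$
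is diffeomorphic to $Y\times(0,\epsilon)$. The sets $Z,W,\tau W,\tau^2W,\ldots$
cover $M$. Only consecutive sets meet, and their intersections are
$N,\tau N,\tau^2N,\ldots$\,. For forms $\alpha$ on $Z$ and $\beta$ on $W$, put
\[
a\beta=\beta|_N,\qquad b\beta=(\tau^*\beta)|_N,\qquad c\alpha=\alpha|_N,
\]
and use the same letters for the induced maps in cohomology. After a choice of
bases in $H^k(W)$ and $H^k(N)$,
\[
P_k\;=\;a-zb
\]
is a matrix over $\C[z]$. It defines a map $H^k(W)\otimes L\to H^k(N)\otimes L$
for every $\C[z]$-module $L$.

The matrices $P_k$ govern the de Rham complex under several growth conditions at
once; only $L$ changes. We pair complexes $\mathcal C$ with modules $L$ as
follows:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc|cc}
\mathcal C&\Omega^*_\delta(M)&\Omega^*(M)&\Omega^*(\tilde X)
 &\Omega^*_c(M)&\Omega^*_c(\tilde X)\\ \hline
L&\ell^2_\delta&\C[[z]]&\C[[z,z^{-1}]]&\C[z]&\C[z,z^{-1}]
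\end{array}
\]
Here $\C[[z,z^{-1}]]$ is the space of all doubly infinite series. The last two
columns concern smooth forms with compact support, and are needed only in Section
\ref{S:discuss}.

\begin{proposition}\label{P:mv}
For each pair $(\mathcal C,L)$ in the table, there is a long exact sequence
\[
\cdots\to H^k(\mathcal C)\to H^k(Z)\oplus\big(H^k(W)\otimes L\big)
\xrightarrow{\;\Phi_k\;}H^k(N)\otimes L\to\cdots
\]
with $\Phi_k(\alpha,\beta)=P_k\beta-c\alpha$. For the complexes on $\tilde X$,
the term $H^k(Z)$ is absent and $\Phi_k=P_k$; in this case the sequence is one of
$\C[z]$-modules, with $z$ acting on $H^k(\mathcal C)$ as $(\tau^{-1})^*$.
\end{proposition}

\begin{proof}
Consider the sequence of complexes
\[
0\to\Omega^*_\delta(M)\to
\Omega^*_{(2)}(Z)\oplus\ell^2_\delta\big(\Omega^*_{(2)}(W)\big)\to
\ell^2_\delta\big(\Omega^*_{(2)}(N)\big)\to0
\]
with the maps
\[
\omega\mapsto\Big(\omega|_Z,\ \sum_j z^j\,((\tau^j)^*\omega)|_W\Big)
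\qquad\text{and}\qquad
(\alpha,\beta)\mapsto(a-zb)\beta-c\alpha .
\]
A pair $(\alpha,\sum\beta_jz^j)$ is sent to zero when $a\beta_0=c\alpha$ and
$a\beta_j=b\beta_{j-1}$ for $j\ge1$. This says that $\alpha$ and the forms
$(\tau^{-j})^*\beta_j$ on $\tau^jW$ agree on the overlaps, and so define a form
on $M$. The norm of that form is comparable to the norm of the pair, because
$\tau$ is an isometry and $|f-j|<2$ on $\tau^jW$. This proves exactness at the
first two terms.

For surjectivity, fix a smooth function $\rho$ on $\bar N$ equal to $1$ near
$f=0$ and to $0$ near $f=\epsilon$. Given $\sum\eta_jz^j$, put
\[
\alpha=(\rho-1)\eta_0,\qquad
\beta_j=\rho\,\eta_j+(\tau^{-1})^*\big((\rho-1)\eta_{j+1}\big),
\]
each term being extended by zero. Then $a\beta_j=\rho\,\eta_j$ and
$b\beta_{j-1}=(\rho-1)\eta_j$, while
$\|\beta_j\|\le C(\|\eta_j\|+\|\eta_{j+1}\|)$ with $C$ independent of $j$. Hence
$(\alpha,\sum\beta_jz^j)$ is a preimage of $\sum\eta_jz^j$. The long exact
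sequence in cohomology and Lemma \ref{L:series} now give the result for
$\Omega^*_\delta(M)$.

The other cases use the same formulas with smooth forms, and need no estimates
since cohomology commutes with direct products and direct sums. On $\tilde X$ one
omits $Z$ and lets $j$ range over $\Z$; replacing $\omega$ by
$(\tau^{-1})^*\omega$ then multiplies its series by $z$.
\end{proof}

\subsection{Diagonalization}
Call a linear map Fredholm if its kernel and cokernel are finite dimensional. By
the Smith normal form, $P_k$ can be multiplied on both sides by matrices
invertible over $\C[z]$ so as to become a diagonal, possibly rectangular, matrix
$D_k$. Over every $L$, the kernels of $P_k$ and $D_k$ are isomorphic as
$\C[z]$-modules, and so are the cokernels. If $P_k$ is square, the product of the
diagonal entries of $D_k$ is $\det P_k$ up to a nonzero constant. (The
$0\times0$ matrix has determinant $1$.)

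\begin{proposition}\label{P:finite}
Let $(\mathcal C,L)$ be a pair in the table. Then $H^*(\mathcal C)$ is finite
dimensional if and only if, for every $k$, the matrix $P_k$ is square, the
polynomial $\det P_k$ is nonzero, and $z-\lambda:L\to L$ is Fredholm for each of
its roots $\lambda$.
\end{proposition}

\begin{proof}
Proposition \ref{P:mv} gives short exact sequences
\begin{equation}\label{E:short}
0\to\coker\Phi_{k-1}\to H^k(\mathcal C)\to\ker\Phi_k\to0 .
\end{equation}
So $H^*(\mathcal C)$ is finite dimensional if and only if every $\Phi_k$ is
Fredholm. As $\dim H^k(Z)<\infty$, this means that every $P_k$, or equivalently
every $D_k$, is Fredholm over $L$. A zero row or column of $D_k$ puts a copy of
the infinite dimensional space $L$ into its cokernel or kernel. There is no such
row or column exactly when $P_k$ is square with nonzero determinant. In that
case, split the diagonal entries into linear factors. A product of commuting maps
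is Fredholm if and only if each factor is, since the kernel of a factor lies in
that of the product and the image of a factor contains that of the product.
\end{proof}

\begin{lemma}\label{L:shift}
On $\ell^2_\delta$, the operator $z-\lambda$ is invertible if
$|\lambda|>e^\delta$, Fredholm of index $-1$ if $|\lambda|<e^\delta$, and not
Fredholm if $|\lambda|=e^\delta$.
\end{lemma}

\begin{proof}
Multiplication by $z$ has norm $e^\delta$, so the geometric series settles the
first case. It is injective with one dimensional cokernel, and the backward shift
$R$ is a left inverse of norm $e^{-\delta}$. If $|\lambda|<e^\delta$, then
$z-\lambda=(1-\lambda R)\,z$ with $1-\lambda R$ invertible, which settles the
second case. The third follows because the index of a bounded Fredholm operator
is stable under small perturbations.
\end{proof}

\subsection{The Alexander polynomials}
It remains to find the roots of the determinants.

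\begin{proposition}\label{P:alex}
Suppose that $\dim H_*(M)<\infty$. Then $\dim H_*(\tilde X)<\infty$, each $P_k$
is square, and $\det P_k$ is a nonzero constant times $z^{r_k}A_k(z)$ for some
$r_k\ge0$. Moreover, $A_n=1$.
\end{proposition}

\begin{proof}
Proposition \ref{P:finite}, applied to $\Omega^*(M)$, shows that each $P_k$ is
square with nonzero determinant.

Now let $L=\C[[z,z^{-1}]]$, on which $z$ is invertible. For $\lambda\ne0$, the
equation $(z-\lambda)x=y$ is the recurrence $x_{j-1}-\lambda x_j=y_j$, which has
exactly one solution for each value of $x_0$. Hence $(z-\lambda)^m$ is onto and
has an $m$-dimensional kernel. It follows that any polynomial
$z^r\prod(z-\lambda_i)^{m_i}$, with the $\lambda_i$ distinct and nonzero, maps
$L$ onto $L$, and that $z$ acts on its kernel
$\bigoplus\ker(z-\lambda_i)^{m_i}$ with characteristic polynomial
$\prod(z-\lambda_i)^{m_i}$.

Apply this to the diagonal entries of $D_k$. We find that every $P_k$ is onto
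with finite dimensional kernel, and that the eigenvalues of $z$ on $\ker P_k$ are
the nonzero roots of $\det P_k$, with the same multiplicities. By Proposition
\ref{P:mv}, $\ker P_k$ is then $H^k(\tilde X)$, and $z$ acts on it as
$(\tau^{-1})^*$, the transpose of $\tau^{-1}_*$. Finally $H^n(N)=H^n(Y)=0$, so
$\det P_n=1$ and $A_n=1$.
\end{proof}

\subsection{Proof of Theorem \ref{T:one}}
By Proposition \ref{P:alex}, the space $H_*(\tilde X)$ is finite dimensional and
the $P_k$ are square with nonzero determinant. Proposition \ref{P:finite} and
Lemma \ref{L:shift} then say that $\Omega^*_\delta(M)$ has finite dimensional
cohomology, that is, is Fredholm, if and only if no $\det P_k$ has a root of
modulus $e^\delta$. The nonzero roots of $\det P_k$ are the roots of $A_k$. \qed

\section{Computing the index}\label{S:index}

The index formula comes from counting dimensions in \eqref{E:short} twice, once
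with weights and once without.

\subsection{Euler characteristics}
Write $\ind_L$ for the index of a polynomial, or of a polynomial matrix, acting
over $L$.

\begin{proposition}\label{P:euler}
Let $\mathcal C$ be one of the three complexes on $M$ in the table, and $L$ its
module. If $H^*(\mathcal C)$ is finite dimensional, its Euler characteristic is
\[
\chi(Z)\;+\;\sum_k\,(-1)^k\sum_{\det P_k(\lambda)=0}\ind_L(z-\lambda).
\]
\end{proposition}

\begin{proof}
By \eqref{E:short}, the Euler characteristic is $\sum(-1)^k\ind\Phi_k$. Since
$P_k$ is the restriction of $\Phi_k$ to a subspace of codimension $\dim H^k(Z)$,
we have $\ind\Phi_k=\dim H^k(Z)+\ind_LP_k$. Finally,
$\ind_LP_k=\ind_LD_k$ is the sum of the indices of the linear factors of the
diagonal entries, because the index is additive under direct sums and
compositions.
\end{proof}

\subsection{Proof of Theorem \ref{T:two}}
Take $L=\ell^2_\delta$ in Proposition \ref{P:euler}. Lemma \ref{L:shift} and
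Proposition \ref{P:alex} give
\[
\ind_\delta(M)=\chi(Z)-\sum_k(-1)^k
\Big(r_k+\#\{\lambda\mid A_k(\lambda)=0,\ |\lambda|<e^\delta\}\Big).
\]
Now take $L=\C[[z]]$. Here $z$ has index $-1$ and $z-\lambda$ is invertible for
$\lambda\neq0$, so
\[
\chi(M)=\chi(Z)-\sum_k(-1)^k\,r_k .
\]
Subtracting, and recalling that $A_n=1$, we obtain \eqref{E:index}. \qed

\section{Consequences and examples}\label{S:discuss}

We keep the assumption $\dim H_*(M)<\infty$, and now suppose that $M$ and $X$ are
oriented. Poincar\'e duality then lets us use the last two columns of the table.

On $L=\C[z]$ every $z-\lambda$ has index $-1$, as it does on $\ell^2_\delta$ when
$e^\delta>|\lambda|$. By Propositions \ref{P:finite} and \ref{P:euler},
$\ind_\delta(M)$ is for large $\delta$ the Euler characteristic of $H^*_c(M)$,
which is $(-1)^n\chi(M)$. This is Miller's value \cite{miller}. It turns
\eqref{E:index} into the formula of \cite[Section 4]{mrs},
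\begin{equation}\label{E:large}
\ind_\delta(M)=(-1)^n\chi(M)+\sum_k(-1)^k\,
\#\{\lambda\mid A_k(\lambda)=0,\ |\lambda|>e^\delta\}.
\end{equation}

Over $L=\C[z,z^{-1}]$ every $P_k$ is injective, so Proposition \ref{P:mv} gives
$H^{k+1}_c(\tilde X)\cong\coker P_k\cong\bigoplus L/(p_i)$, where the $p_i$ are
the diagonal entries of $D_k$. Thus $(\tau^{-1})^*$ acts on
$H^{k+1}_c(\tilde X)$ with characteristic polynomial $A_k$. Poincar\'e duality
identifies this map with $\tau_*$ on $H_{n-1-k}(\tilde X)$. Writing $B_k$ for the
characteristic polynomial of $\tau_*$ on $H_k(\tilde X)$, we arrive at the
classical duality of Blanchfield and Milnor \cite{milnor},
\[
B_k\;=\;A_{n-1-k}.
\]
Consequently, Theorem \ref{T:one} holds word for word with $\tau_*$ in place of
$\tau_*^{-1}$. In Theorem \ref{T:two}, a root of $B_k$ of multiplicity $m$ adds
$(-1)^{n-k}m$ to the index as $\delta$ increases. In other words, it contributes
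$(-1)^{k+1}m$ to the jump, measured in the direction of increasing $\delta$ if
$n$ is odd and of decreasing $\delta$ if $n$ is even. Since the roots of $B_k$
are the reciprocals of those of $A_k$, comparing \eqref{E:index} with
\eqref{E:large} also gives Miller's symmetry
$\ind_{-\delta}(M)=(-1)^n\ind_\delta(M)$.

\begin{remark}
One may prefer, in the manner of \cite{taubes}, to complete the $k$-forms in the
weighted Sobolev norm of order $s-k$, for a fixed integer $s\ge n$. The de Rham
theorem for compact manifolds with boundary holds for these norms too, by the
Hodge--Morrey--Friedrichs decomposition \cite[Chapter 2]{schwarz}. Using them on
$Z$, $W$ and $N$, one obtains both theorems with no other change in the proofs.
\end{remark}

\begin{example}
The direction of the translation does matter in even dimensions. Let
$\varphi\in SL(3,\Z)$ have characteristic polynomial $z^3-z-1$, which has one
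real root $e^h>1$ and two roots of modulus $e^{-h/2}$. Let
$\tilde X=\R\times T^3$ with $\tau(s,y)=(s+1,\varphi^{-1}y)$ and a
$\tau$-invariant metric. Attach $D^2\times T^2$ to $[0,\infty)\times T^3$ to
obtain $M$, so that $\chi(M)=0$. Here $A_0=A_3=z-1$ and $A_1=z^3-z-1$, and the
roots of $A_2$ are the reciprocals of those of $A_1$. The exceptional weights are
$-h,\,-h/2,\,0,\,h/2,\,h$. On the six complementary intervals, from left to
right, the index is
\[
0,\quad -1,\quad 1,\quad 1,\quad -1,\quad 0 .
\]
Using $\tau_*$ in \eqref{E:index} would interchange $A_1$ and $A_2$ and reverse
these signs.
\end{example}

\begin{example}
In the example built from Fox's $2$-knot in \cite[Section 4]{mrs}, one has
$Y=S^1\times S^2$ and $\chi(M)=2$, so $P_0,\ldots,P_3$ are $1\times1$ matrices.
For one of the two generators of the covering group, the characteristic
polynomials are $z-1$, $z-2$, $z-\frac12$ and $z-1$. If that generator is
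$\tau^{-1}$, formula \eqref{E:index} gives the values found in \cite{mrs}, namely
$1$ for $0<|\delta|<\ln2$ and $2$ for $|\delta|>\ln 2$. If $M$ is built on the
opposite end of $\tilde X$, the values are $3$ and $2$.
\end{example}

\end{document}
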